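\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}

\title[Joint universality via Riesz products]{Joint universality of the Riemann zeta-function\\ via Riesz products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Pa\'nkowski's theorem that the shifts $\zeta(s+id_j\tau)$ are jointly universal whenever the real numbers $d_j$ are nonzero and have distinct absolute values. A change of measure by a Riesz product moves one shift and leaves the others almost unchanged, so the parameters need only be compared two at a time. The linear relations that remain are counted with a single determinant. The proof uses no transcendence theorem and no rearrangement theorem, and the non-vanishing of $\zeta(1+it)$ takes the place of estimates for primes in short intervals.
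\end{abstract}

\maketitle

\section{Introduction}

In 1975 Voronin \cite{Voronin} proved that vertical shifts of the Riemann zeta-function approximate non-vanishing analytic functions in the strip $D=\{s\in\C:\frac12<\Real s<1\}$. Bagchi \cite{Bagchi} then showed that the Riemann hypothesis is equivalent to strong recurrence, the assertion that $\zeta(s)$ itself is approximated in this way for a set of shifts of positive lower density. This led Nakamura \cite{Nakamura} to ask for which real $d_1,\ldots,d_n$ the functions $\zeta(s+id_j\tau)$ approximate one another. For algebraic parameters linearly independent over $\Q$ he proved more, namely that these shifts are jointly universal.

The case $n=2$ was settled by Pa\'nkowski, in \cite{Pan09} for irrational $d_2/d_1$ and in \cite{Pan16} for rational $d_2/d_1\ne0,\pm1$. For larger $n$ there were partial results of Pa\'nkowski on rational parameters and of Mishou on integer parameters, which are described in \cite[Section~1]{Pan26}. The general case, Theorem~\ref{thm:main} below, was recently proved by Pa\'nkowski \cite{Pan26}. Our purpose is to give a simpler proof of it.

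The obstacle is that the numbers $d_j\log p$ may be linearly dependent over $\Q$. In \cite{Pan26} all their relations are controlled at once. Emsalem's theorem, a generalization of the six exponentials theorem to several variables, shows that relations linking different primes involve only a finite exceptional set. The relations at a single prime are then handled by an extension of Pecherskii's rearrangement theorem. Its hypothesis is checked by means of an inequality for trigonometric sums, lower bounds for entire functions of exponential type, and a count of primes in short intervals.

We do not determine the relations. We consider the random vector $L$ that models the $n$ functions $\log\zeta(s+id_j\tau)$, and show that the support of its distribution is invariant under translations in each coordinate separately. Being nonempty, the support must then be the whole space. To translate the $j$th coordinate by $f$, we approximate $f$ by a sum $\sum_p c_pp^{-s}$ over large primes with small coefficients, and give $\tau$ the weight
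\[
\prod_p\Bigl(1+2\Real\bigl(\overline{c_p}\,p^{-id_j\tau}\bigr)\Bigr).
\]
This weight can affect the mean square of another sum $\sum_{p>z}p^{-s-id_k\tau}$ only through pairs of primes $p\ne q$ for which $(p/q)^{d_k/d_j}$ is rational. Thus, however large $n$ is, the arithmetic comes down to a crude count of rational points on the curve $y=x^{d_k/d_j}$.

The tools are classical. The weight is a Riesz product \cite{Riesz}, used as in the theory of Sidon sets \cite[\S5.7]{Rudin}. The reduction of universality to a statement about a support is due to Bagchi \cite{Bagchi}, and finding a support by a change of measure is familiar from the Cameron--Martin theorem. The count of rational points is a simple instance of the determinant method of Bombieri and Pila \cite{BP,Pila}, and we prove it in full. What we add is the way these tools are combined, together with a short proof of the denseness lemma for one function. No result of \cite{Pan26} is used.

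\begin{theorem}[Pa\'nkowski \cite{Pan26}]\label{thm:main}
Suppose that $n\ge1$ and that $d_1,\ldots,d_n\in\R\setminus\{0\}$ have pairwise distinct absolute values. Let $K_1,\ldots,K_n$ be compact subsets of $D$ with connected complements, and let each $f_j\colon K_j\to\C\setminus\{0\}$ be continuous, and holomorphic in the interior of $K_j$. Then, for all $\varepsilon>0$,
\[
\liminf_{T\to\infty}\frac1T\meas\Bigl\{\tau\in[T,2T]:
\max_{1\le j\le n}\sup_{s\in K_j}|\zeta(s+id_j\tau)-f_j(s)|<\varepsilon\Bigr\}>0.
\]
\end{theorem}

As noted in \cite{Pan26}, the assumptions on the parameters cannot be weakened: a zero parameter gives no shift at all, and two parameters with the same absolute value give equal or conjugate values for real $s$. The answer to Nakamura's question for nonzero parameters follows as it does there.

\begin{corollary}[\cite{Pan26}]
If $n\ge2$, $d_1,\ldots,d_n\in\R\setminus\{0\}$, $K\subset D$ is compact and $\varepsilon>0$, then
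\[
\liminf_{T\to\infty}\frac1T\meas\Bigl\{\tau\in[T,2T]:
\max_{j,k}\sup_{s\in K}|\zeta(s+id_j\tau)-\zeta(s+id_k\tau)|<\varepsilon\Bigr\}>0.
\]
\end{corollary}

\begin{proof}
Enclose $K$ in a closed rectangle in $D$ that is symmetric about the real axis. On it, approximate the constant $1$ within $\varepsilon/2$ by Theorem~\ref{thm:main}, taking as parameters the distinct values of $|d_j|$. The identity $\zeta(\overline s)=\overline{\zeta(s)}$ covers the negative $d_j$.
\end{proof}

\section{Linear relations and Riesz products}

From now on $d_j$ and $K_j$ are as in Theorem~\ref{thm:main}, and $p,q$ denote primes. Fix $\frac12<\sigma_1<\sigma_2<1$ and $A>0$ so that every $K_j$ lies in the rectangle
\[
U=\{s\in\C:\sigma_1<\Real s<\sigma_2,\ |\Imag s|<A\},
\]
and put $\delta=(1-\sigma_2)/2$. In this section we show that a Riesz product built from one parameter hardly interacts with the others.

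\subsection{Rational points on the curve $y=x^\theta$}

For a positive fraction in lowest terms put $h(a/b)=ab$. Then $h(r/r')\le h(r)h(r')$ and $|\log r|\le\log h(r)$.

\begin{lemma}\label{lem:count}
Let $\theta$ be a real irrational number. Put $G=\{r\in\Q_{>0}:r^\theta\in\Q\}$, and $N(r)=h(r)h(r^\theta)$ for $r\in G$. Then $\sum_{r\in G}N(r)^{-\delta}<\infty$.
\end{lemma}

This is weaker than the six exponentials theorem, by which the group $G$ has rank at most~$2$. The determinant below also appears in Laurent's proof of that theorem; see \cite{Waldschmidt} for an exposition.

\begin{proof}
Fix an integer $m\ge2$ with $\alpha:=4m/(m^2-1)<\delta$, and put $M=m^2$. Implied constants may depend on $m$ and $\theta$. The numbers $u+v\theta$, with integers $0\le u,v<m$, are distinct. Call them $\lambda_1,\ldots,\lambda_M$, and let
\[
\Delta(t_1,\ldots,t_M)=\det\bigl(e^{\lambda_kt_l}\bigr)_{1\le k,l\le M}.
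\]
By Rolle's theorem and induction, a nontrivial real linear combination of $M$ distinct real exponentials has fewer than $M$ real zeros. Hence $\Delta\ne0$ when the $t_l$ are real and distinct. Moreover, $\Delta$ is entire and alternating, so each homogeneous part of its Taylor series is divisible by $\prod_{k<l}(t_l-t_k)$. Therefore
\begin{equation}\label{eq:det}
\Delta(t_1,\ldots,t_M)\ll\max_l|t_l|^{M(M-1)/2}\qquad\text{if }\max_l|t_l|\le1.
\end{equation}

Let $X\ge2$, and let $r_1<\cdots<r_M$ be elements of $G$ with $N(r_l)\le X$. Put $x_l=r_l/r_1\in G$ and $t_l=\log x_l$. The $l$th column has entries $x_l^u(x_l^\theta)^v$, which become integers when multiplied by $N(x_l)^m\le X^{2m}$. Thus $|\Delta|\ge X^{-2mM}$, and \eqref{eq:det} gives $\log(r_M/r_1)=t_M\gg X^{-\alpha}$; this bound is trivial if $t_M>1$.

So the numbers $\log r$ with $r\in G$ and $N(r)\le X$ lie in $[-\log X,\log X]$, and any $M$ of them span a length $\gg X^{-\alpha}$. There are consequently $O(X^\alpha\log X)$ of them. Since $\alpha<\delta$, the lemma follows by dyadic summation.
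\end{proof}

\subsection{Riesz products}

Let $\Gamma$ be the countable additive group generated by all the numbers $d_j\log p$. The homomorphisms from $\Gamma$ to the unit circle, with the topology of pointwise convergence, form a compact metrizable group $\Omega$. Let $\mu$ be its Haar probability measure. For $\omega\in\Omega$, $\gamma\in\Gamma$ and a probability measure $\nu$ on $\Omega$, write
\[
\omega_j(p)=\omega(d_j\log p),\qquad
\widehat\nu(\gamma)=\int_\Omega\omega(\gamma)\,d\nu(\omega).
\]
We have $\widehat\mu(\gamma)=0$ for $\gamma\ne0$. By the Stone--Weierstrass theorem, the functions $\omega\mapsto\omega(\gamma)$ span a dense subspace of $C(\Omega)$. This gives Weyl's criterion: if $\nu_y$ are probability measures with $\widehat\nu_y(\gamma)\to0$ as $y\to\infty$ for each $\gamma\ne0$, then $\nu_y\to\mu$ weakly, and so
\begin{equation}\label{eq:weyl}
\liminf_{y\to\infty}\nu_y(V)\ge\mu(V)\qquad\text{for every open }V\subset\Omega.
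\end{equation}

Call a family $c=(c_p)$ of complex numbers \emph{admissible} if it has finite support and $|c_p|\le\frac12p^{-\delta}$ for all $p$. For such $c$ and $1\le j\le n$, define a nonnegative measure by
\[
d\mu_{j,c}=\prod_p\Bigl(1+c_p\overline{\omega_j(p)}+\overline{c_p}\,\omega_j(p)\Bigr)\,d\mu.
\]
Put $c_a=\prod_{p\mid a}c_p$ for squarefree $a\ge1$. Expanding the product and using unique factorization, we find
\begin{equation}\label{eq:fourier}
\widehat\mu_{j,c}(\gamma)=
\begin{cases}
c_a\overline{c_b}&\text{if }\gamma=d_j\log(a/b)\text{ with $a,b$ positive integers and $ab$ squarefree},\\
0&\text{otherwise}.
\end{cases}
\end{equation}
The case $a=b=1$ shows that $\mu_{j,c}$ is a probability measure.

\begin{lemma}\label{lem:riesz}
Fix $j$. Put $Y_{j,p}=\omega_j(p)-c_p$, and $Y_{k,p}=\omega_k(p)$ for $k\ne j$. Then, for every $k$ and uniformly in admissible $c$,
\[
\sum_{p,q>z}\frac1{(pq)^{\sigma_1}}
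\left|\int_\Omega Y_{k,p}\overline{Y_{k,q}}\,d\mu_{j,c}\right|\longrightarrow0
\qquad(z\to\infty).
\]
\end{lemma}

\begin{proof}
For $p=q$ the integral is $1$ or $1-|c_p|^2$, so these terms contribute at most $\sum_{p>z}p^{-2\sigma_1}$, which tends to $0$. Now let $p\ne q$. If $k=j$, the integral vanishes, because by \eqref{eq:fourier} the means of $\omega_j(p)$ and $\omega_j(p)\overline{\omega_j(q)}$ are $c_p$ and $c_p\overline{c_q}$.

If $k\ne j$, the integral is $\widehat\mu_{j,c}(d_k\log(p/q))$. Put $\theta=d_k/d_j$. By \eqref{eq:fourier}, the integral vanishes unless
\[
(p/q)^\theta=a/b\qquad\text{with $ab$ squarefree},
\]
and in that case its modulus is at most $(ab)^{-\delta}$. For rational $\theta$ this never happens, since comparing the exponents of $p$ would give $\theta\in\{0,1,-1\}$. For irrational $\theta$, the number $r=p/q$ belongs to the group $G$ of Lemma~\ref{lem:count}, and $N(r)=pqab>z$. As $\delta<\sigma_1$, these terms contribute at most $\sum_{r\in G,\,N(r)>z}N(r)^{-\delta}$, which tends to $0$.
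\end{proof}

\section{Denseness lemma}

Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the inner product and norm of $L^2(U)$, taken in the variable $s$ with area normalized to have total mass $1$. Let $H$ be the closure of the polynomials in $L^2(U)$. It is a separable Hilbert space containing all entire functions, in particular
\[
F_c(s)=\sum_pc_pp^{-s}\qquad(c\text{ admissible}).
\]
We begin with a statement that does not involve the parameters $d_j$.

\begin{lemma}\label{lem:dense}
For every $y>0$, the functions $F_c$ with $c$ admissible and supported on the primes $p>y$ are dense in $H$.
\end{lemma}

This is a convex form of the classical denseness lemma, and the separation argument that opens the proof is standard \cite{Bagchi,Good}. It is also known that such lemmas need no error term in the prime number theorem \cite{NS,Pan26b}. We argue directly from $\zeta(1+it)\ne0$, by continuing a Cauchy transform.

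\begin{proof}
The functions in question form a convex set. If it is not dense, the Hahn--Banach theorem gives a nonzero $g\in H$ such that $\Real\langle F_c,g\rangle$ is bounded above on it. The arguments of the $c_p$ are free, so $\sum_pp^{-\delta}|\langle p^{-s},g\rangle|<\infty$. Hence
\[
\Phi(w)=\sum_p\frac{\log p}{p^{1-w}}\langle p^{-s},g\rangle
\]
is holomorphic for $\Real w<1-\delta=\sigma_2+\delta$. The Cauchy transform $C(w)=\langle(w-s)^{-1},g\rangle$ is holomorphic outside $\overline U$. If $f$ is holomorphic on a closed rectangle $R$ whose interior contains $\overline U$, then Cauchy's formula gives
\begin{equation}\label{eq:cauchy}
\langle f,g\rangle=\frac1{2\pi i}\int_{\partial R}f(\xi)C(\xi)\,d\xi.
\end{equation}
We shall show that $C$ extends to an entire function. By \eqref{eq:cauchy}, $g$ is then orthogonal to all polynomials, which is a contradiction.

Since $\zeta$ has no zeros with real part at least $1$, there is $0<\eta\le\delta$ such that
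\[
E(s)=-\frac{\zeta'}{\zeta}(1+s)-\frac1s-\sum_p\frac{\log p}{p^{1+s}(p^{1+s}-1)}
\]
is holomorphic for $\Real s>-2\eta$, $|\Imag s|<2A+2$. For $\Real s>0$ we have $E(s)=\sum_pp^{-1-s}\log p-1/s$. Put
\[
S_a=\{s\in\overline U:\Real s\ge a\},\qquad
R_a=[a-\eta,\sigma_2+\eta]+i[-A-\eta,A+\eta].
\]
Suppose that $C$ extends holomorphically to $\C\setminus S_a$ for some $a\in[\sigma_1,\sigma_2]$, as it does for $a=\sigma_1$. For $\Real w<0$ we have
\[
C(w)=\langle E(s-w),g\rangle-\Phi(w)
=\frac1{2\pi i}\int_{\partial R_a}E(\xi-w)C(\xi)\,d\xi-\Phi(w).
\]
Here we applied \eqref{eq:cauchy} with $R=R_{\sigma_1}$ and then moved the left side of the contour to $\Real\xi=a-\eta$. The last expression is holomorphic in the half-strip
\[
\Pi=\{w\in\C:\Real w<a+\eta,\ |\Imag w|<A+1\},
\]
and it agrees with $C$ on $\Pi\setminus S_a$, because this set is connected. So $C$ extends to $\Pi\cup(\C\setminus S_a)=\C\setminus S_{a+\eta}$. As $\eta$ does not depend on $a$, after finitely many steps we reach $a>\sigma_2$, where $S_a$ is empty.
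\end{proof}

For $z\ge2$ define a continuous map $L_z\colon\Omega\to H^n$ by
\[
L_z(\omega)=\Biggl(\sum_{p\le z}\sum_{\ell\ge1}\frac{\omega_k(p)^\ell}{\ell p^{\ell s}}\Biggr)_{k=1}^n.
\]
We write $\|\cdot\|$ also for the Hilbert norm of $H^n$, and $fe_j$ for the vector with $f$ in the $j$th place and zeros elsewhere.

\begin{theorem}\label{thm:support}
For every $v\in H^n$ and $\eta>0$,
\[
\liminf_{z\to\infty}\mu\{\omega\in\Omega:\|L_z(\omega)-v\|<\eta\}>0.
\]
\end{theorem}

\begin{proof}
Let $z<z'$, and let $c$ be admissible and supported in $(z,z']$. In the notation of Lemma~\ref{lem:riesz}, the $k$th coordinate of $L_{z'}-L_z-F_ce_j$ is
\[
\sum_{z<p\le z'}Y_{k,p}\,p^{-s}+O(z^{1-2\sigma_1}),
\]
uniformly on $U\times\Omega$, where the error comes from the terms with $\ell\ge2$. Since $|\langle p^{-s},q^{-s}\rangle|\le(pq)^{-\sigma_1}$, expanding the square and applying Lemma~\ref{lem:riesz} gives
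\begin{equation}\label{eq:tail}
\int_\Omega\|L_{z'}-L_z-F_ce_j\|^2\,d\mu_{j,c}\le\rho(z),
\end{equation}
where $\rho(z)$ is independent of $z'$, $j$, $c$ and tends to $0$ as $z\to\infty$. The case $c=0$ shows that $L_z$ converges in $L^2(\mu;H^n)$ to a limit $L$. Since $\mu_{j,c}$ has a bounded density, \eqref{eq:tail} remains true with $L$ in place of $L_{z'}$. Also, $L_z\to L$ in distribution, so
\begin{equation}\label{eq:law}
\liminf_{z\to\infty}\mu\{\|L_z-v\|<\eta\}\ge\mu\{\|L-v\|<\eta\}.
\end{equation}

Let $\Sigma$ be the set of $v\in H^n$ for which the right side of \eqref{eq:law} is positive for every $\eta>0$. This is the support of the distribution of $L$, and it is nonempty because $H^n$ is separable. To prove that $\Sigma=H^n$, it therefore suffices to show that
\[
v+fe_j\in\Sigma\qquad\text{whenever }v\in\Sigma,\ f\in H,\ 1\le j\le n.
\]

Let $\eta>0$ and put $\kappa=\frac12\mu\{\|L-v\|<\eta\}>0$. By \eqref{eq:law} we can fix $z$ so that $\rho(z)<\kappa\eta^2$ and the open set $V=\{\|L_z-v\|<\eta\}$ satisfies $\mu(V)>\kappa$. For each $y\ge z$, Lemma~\ref{lem:dense} gives an admissible $c=c(y)$, supported on the primes $p>y$, with $\|F_c-f\|<\eta$. By \eqref{eq:fourier}, $|\widehat\mu_{j,c}(\gamma)|\le y^{-\delta}$ for all $\gamma\ne0$. Hence, for large $y$,
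\[
\mu_{j,c}(V)>\kappa
\qquad\text{and}\qquad
\mu_{j,c}\{\|L-L_z-F_ce_j\|\ge\eta\}<\kappa,
\]
the first by \eqref{eq:weyl} and the second by \eqref{eq:tail} and Chebyshev's inequality. It follows that
\[
\|L-v-fe_j\|\le\|L_z-v\|+\|L-L_z-F_ce_j\|+\|F_c-f\|<3\eta
\]
on a set of positive $\mu_{j,c}$-measure. Since $\mu_{j,c}$ is absolutely continuous with respect to $\mu$, this set has positive $\mu$-measure. As $\eta$ was arbitrary, $v+fe_j\in\Sigma$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

It remains to pass from the finite products $\zeta_z(s)=\prod_{p\le z}(1-p^{-s})^{-1}$ to $\zeta(s)$. We use the usual mean square estimate, which goes back to Bohr (cf.\ \cite[Chapter~XI]{Titchmarsh}), and recall its proof.

\begin{lemma}\label{lem:bohr}
For real $d\ne0$ and $z\ge2$, with an implied constant independent of $z$,
\[
\limsup_{T\to\infty}\frac1T\int_T^{2T}
\left\|\frac{\zeta(s+id\tau)}{\zeta_z(s+id\tau)}-1\right\|^2d\tau\ll z^{1-2\sigma_1}.
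\]
\end{lemma}

\begin{proof}
Let $T$ be large, $x=|d|T$, and $w=s+id\tau$ with $s\in U$ and $\tau\in[T,2T]$. Then $x/2\le|\Imag w|\le3x$, so $\zeta(w)=\sum_{m\le x}m^{-w}+O(x^{-\sigma_1})$ by \cite[Theorem~4.11]{Titchmarsh}. Multiplying by $\prod_{p\le z}(1-p^{-w})$ gives
\[
\frac{\zeta(w)}{\zeta_z(w)}-1=\sum_{z<m\le Qx}b_mm^{-w}+O_z(x^{-\sigma_1}),\qquad Q=\prod_{p\le z}p,
\]
where $b_m\in\{0,1\}$ for $m\le x$ and $b_m=O_z(1)$ for all $m$. The mean value theorem of \cite{MV} states that $\int_I|\sum_m a_mm^{-it}|^2dt=\sum_m|a_m|^2(|I|+O(m))$ for any bounded interval $I$. So the mean square over $\tau\in[T,2T]$ is $O(z^{1-2\sigma_1})+O_z(x^{1-2\sigma_1})$, uniformly in $s\in U$. Integrate over $U$ and let $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $K_j$ has connected complement, $f_j$ has a continuous logarithm on $K_j$, which is holomorphic in the interior. Mergelyan's theorem, applied to this logarithm, gives a polynomial $P_j$ with $|e^{P_j}-f_j|<\varepsilon/2$ on $K_j$. By the mean value property, $\sup_{K_j}|g|\ll\|g\|$ for $g$ holomorphic in $U$. So there is $\eta>0$ such that, for all $j$ and all $g,u$ holomorphic in $U$,
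\begin{equation}\label{eq:eta}
\|g-P_j\|<\eta\ \text{ and }\ \|u-1\|<\eta
\quad\Longrightarrow\quad\sup_{K_j}|ue^g-f_j|<\varepsilon.
\end{equation}

By Theorem~\ref{thm:support} there is $\kappa>0$ such that, for all large $z$, the open set
\[
V_z=\{\omega\in\Omega:\|L_z(\omega)-(P_1,\ldots,P_n)\|<\eta\}
\]
satisfies $\mu(V_z)>2\kappa$. By Lemma~\ref{lem:bohr} and Chebyshev's inequality, we can fix such a $z$ so that, for all large $T$,
\begin{equation}\label{eq:ratio}
\max_{1\le j\le n}\left\|\frac{\zeta(s+id_j\tau)}{\zeta_z(s+id_j\tau)}-1\right\|<\eta
\end{equation}
for all $\tau\in[T,2T]$ outside a set of measure at most $\kappa T$.

Define $\omega^\tau\in\Omega$ by $\omega^\tau(\gamma)=e^{-i\gamma\tau}$, and let $\nu_T$ be the distribution of $\omega^\tau$ when $\tau$ is uniform on $[T,2T]$. For $\gamma\ne0$ we have $|\widehat\nu_T(\gamma)|\le2/(|\gamma|T)$, so \eqref{eq:weyl} gives $\nu_T(V_z)>2\kappa$ for all large $T$. Thus the $\tau\in[T,2T]$ that satisfy both $\omega^\tau\in V_z$ and \eqref{eq:ratio} form a set of measure at least $\kappa T$.

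For such $\tau$, let $g$ be the $j$th coordinate of $L_z(\omega^\tau)$, so that $e^{g(s)}=\zeta_z(s+id_j\tau)$, and let $u$ be the $j$th quotient in \eqref{eq:ratio}. Then \eqref{eq:eta} yields $\sup_{s\in K_j}|\zeta(s+id_j\tau)-f_j(s)|<\varepsilon$ for every $j$, as required.
\end{proof}

\end{document}
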